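\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Universal cusp fluctuations in inhomogeneous interface growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}
{\small
We consider restricted solid-on-solid interfaces which grow by an arbitrary monotone and concave rule and are perturbed along a defect line. No exact solution is assumed. Whenever the defect lowers the growth velocity, the rescaled height at the defect converges to a Brownian motion, and its mean and standard deviation are $At+O(1)$ and $\sigma\sqrt t+O(1)$. This holds in every dimension, with or without bulk noise. For deterministic nonlinear growth in one and two dimensions, arbitrarily weak noise at the defect suffices to lower the velocity. For a deterministic bulk in one dimension we also find the height fluctuations in space and time, including tilted interfaces. Below a critical tilt there is a cusp with Gaussian fluctuations, whose boundary generically wanders like $t^{1/2}$. At the critical tilt the fluctuations at the defect are half-normal.
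}
\end{titlepage}

An interface of KPZ type \cite{KPZ} can respond macroscopically to a microscopic obstacle. If growth is hindered along one line in space-time, the interface may fall behind there and form a cusp \cite{KL,NK}. Sch\"utz \cite{S96} solved a lattice model of this effect in which the only randomness is one site that grows with probability $p$ instead of 1. For a flat initial interface he found binomial heights. These give a cusp of constant slope and Gaussian fluctuations with variance proportional to $p(1-p)(t-|y|)$ at distance $|y|\le t$ from the defect. He suggested that the cusp is universal. From the stationary state \cite{S93} he also predicted that it disappears at a critical tilt, and that at smaller nonzero tilts its boundary fluctuates like $t^{1/2}$.

The stationary state of that model was analysed further in \cite{HS,S20}. Gaussian fluctuations at a defect have since been proved for disordered pinning with a clean bulk \cite{GT} and for the exclusion process with a slow bond \cite{BSS,BSaS}. Closest to the present work is the result of Ginsburg \cite{Gi}, who proved them for planar half-space polymers with general weights whenever the wall changes the free energy. These proofs use a representation by paths together with a renewal structure or planarity. For general monotone dynamics, there is a central limit theorem for finitely many sites under a memory loss assumption \cite{Me}, and an effective large scale description of deterministic defects \cite{GIM}. Our aim is to derive the picture of \cite{S96}, including its predictions for tilted interfaces, from monotonicity and concavity of the growth rule. The outcome is stated in Results I--IV below.

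Let $|y|$ be the $\ell^1$ norm on $\mathbb Z^d$, let $B(y,r)$ be the ball of radius $r$, and put $B_r=B(0,r)$. An \emph{interface} is a real function $f$ on $\mathbb Z^d$ with $|f(y)-f(z)|\le|y-z|$. Fix an integer $r\ge1$ and a constant $K$. A \emph{growth rule} is a map $\Phi$ from interfaces to interfaces such that

(a) $\Phi(f+a)=\Phi f+a$ for constants $a$;

(b) $f\le g$ on $B(y,r)$ implies $\Phi f(y)\le\Phi g(y)$;

(c) $|\Phi f-f|\le K$.

\noindent
Rules of type (a), (b) have been studied without a defect in \cite{Ch}. These two properties give
\begin{equation}\label{max}
\Phi f(y)-\Phi g(y)\le\max_{B(y,r)}(f-g).
\end{equation}
The dynamics is specified by independent, identically distributed pairs of rules $(\Phi_t,\Psi_t)$, $t\ge1$. The bulk rule $\Psi_t$ is \emph{concave}, meaning that $f\mapsto\Psi_tf(y)$ is concave for each $y$. This is the lattice form of a KPZ nonlinearity of fixed sign. The rule with defect, $\Phi_t$, agrees with $\Psi_t$ at all sites outside $B_r$ and is otherwise arbitrary. From a nonrandom interface $h_0=g_0$ we define $h_t=\Phi_th_{t-1}$ and $g_t=\Psi_tg_{t-1}$. We say that the defect \emph{lowers the velocity} if
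\begin{equation}\label{H}
\liminf_{t\to\infty}\E h_t(0)/t\;<\;u_0:=\liminf_{t\to\infty}\E g_t(0)/t .
\end{equation}
Constants $C$ may depend on the model and on fixed auxiliary parameters, but never on time.

The basic example is the restricted solid-on-solid model \cite{KK} with parallel update,
\begin{equation}\label{rsos}
\Psi_tf(y)=\min\Big\{f(y)+\omega_t(y),\;1+\min_{|z-y|=1}f(z)\Big\},\qquad 0\le\omega_t(y)\le1 ,
\end{equation}
where a defect is a change in the law of $\omega_t(0)$. The model of \cite{S96} is the case $d=1$ with $\omega_t\equiv1$ in the bulk and a Bernoulli variable of mean $p$ at the defect. Our $h_t(y)$ is then half of the height at site $2y$ in that paper. The fully stochastic exclusion process with sublattice-parallel update is obtained by applying (\ref{rsos}) with $\omega_t\in\{0,2\}$, first to the odd and then to the even sites. A third example is the discretized noiseless KPZ equation
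\begin{equation}\label{ch}
\Psi f=-\beta^{-1}\log Pe^{-\beta f},
\end{equation}
where $\beta>0$ and $Pf(y)$ is the average of $f$ over $B(y,1)$. Here one may add a bounded random number to $\Psi f(0)$ and move the result to the nearest value allowed by the slope restriction. This defect rule need not be concave.

We begin with the wedge $W(y)=|y|$, the highest interface that vanishes at the origin. Put
\[
X_{m,n}=\Phi_n\cdots\Phi_{m+1}W(0),\qquad G_{m,n}=\Psi_n\cdots\Psi_{m+1}W(0).
\]
Since $f\le f(0)+W$ for every interface,
\begin{equation}\label{sub}
h_n(0)\le h_m(0)+X_{m,n},\qquad X_{l,n}\le X_{l,m}+X_{m,n},
\end{equation}
and likewise for $g$ and $G$. Hence $\E X_{0,n}/n$ and $\E G_{0,n}/n$ converge to their infima, which we call $A$ and $v$, and $u_0\le v$. By (c) and (\ref{max}), replacing one rule changes all later heights by at most $2K$. If $Z$ depends on $n$ of the pairs and changes by at most $4K$ when one pair is replaced, the bounded differences inequality \cite{McD} gives
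\begin{equation}\label{conc}
\E e^{\lambda(Z-\E Z)}\le e^{2\lambda^2K^2n}.
\end{equation}

The task is to reverse (\ref{sub}) up to a bounded error. Our tool is a soft minimum, borrowed from the Cole--Hopf transformation but applied to rules which that transformation does not linearize. For $0<\kappa\le1/(2r)$ put $\delta=4r^2\kappa$ and
\[
S=S(f_0,\dots,f_k)=-\kappa^{-1}\log\sum_ie^{-\kappa f_i}.
\]
This is an interface, it lies below each $f_i$, and it is increasing and concave in its arguments. Fix a site $y$. The weights $\alpha_i=e^{-\kappa(f_i(y)-S(y))}$ sum to one. For $z\in B(y,r)$ let $\Delta_i=f_i(z)-f_i(y)$, so that $\kappa|\Delta_i-\Delta_j|\le1$. Using $\log x\le x-1$, and $e^x\le1+x+x^2$ for $|x|\le1$, we get for any index $j$
\[
S(z)-S(y)=\Delta_j-\kappa^{-1}\log\sum_i\alpha_ie^{-\kappa(\Delta_i-\Delta_j)}
\ge\sum_i\alpha_i\Delta_i-\delta(1-\alpha_j).
\]
Thus on $B(y,r)$ the function $S$ dominates the convex combination $\sum\alpha_if_i$ up to a constant. A concave rule therefore satisfies
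\[
\Psi S(y)-S(y)\ge\sum_i\alpha_i(\Psi f_i-f_i)(y)-\delta(1-\alpha_j).
\]
For any other interfaces $f_i^+$, concavity of the soft minimum gives $S(f_0^+,\dots,f_k^+)-S\le\sum\alpha_i(f_i^+-f_i)$ at $y$. Subtracting, we obtain at the site $y$
\begin{equation}\label{soft}
\Psi S(f_0,\dots,f_k)-S(f_0^+,\dots,f_k^+)\ge\sum_i\alpha_i(\Psi f_i-f_i^+)-\delta(1-\alpha_j).
\end{equation}
The error is proportional to the weight of the interfaces other than $f_j$, so it can be charged to them alone:
\begin{equation}\label{soft2}
\Psi S(f_0,f_1,\dots,f_k)\ge S(\Psi f_0,\Psi f_1-\delta,\dots,\Psi f_k-\delta).
\end{equation}

Eq.~(\ref{soft2}) yields a comparison principle in the presence of the defect. Suppose that interfaces $k_t$ and $g_t^i$ satisfy, for $t\ge m$,
\[
k_{t+1}\le\Phi_{t+1}k_t,\qquad g^i_{t+1}=\Psi_{t+1}g^i_t-\delta ,
\]
and that $h_m\ge S_m$, where $S_t=S(k_t,g^1_t,g^2_t,\dots)$ has finitely many arguments. On $B_{2r}$ the slope restriction gives
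\[
0\le k_t-S_t\le e_t:=\frac{e^2}{\kappa}\sum_ie^{\kappa(k_t(0)-g^i_t(0))}.
\]
Outside $B_r$ we have $\Phi_{t+1}S_t\ge S_{t+1}$ by (\ref{soft2}). On $B_r$, Eq.~(\ref{max}) gives $\Phi_{t+1}S_t\ge k_{t+1}-e_t\ge S_{t+1}-e_t$. By induction $h_t\ge S_t-\sum_{m\le u<t}e_u$, and therefore
\begin{equation}\label{comp}
h_t(0)\ge k_t(0)-\sum_{u\ge m}e_u\qquad(t\ge m).
\end{equation}
To bound the sum, note that if $Z$ is as in (\ref{conc}) and $\E Z\le C-\gamma n$ with $\gamma>0$, then
\begin{equation}\label{L4}
\big\|e^{\kappa(Z+\delta n)}\big\|_4\le Ce^{-\kappa\gamma n/2},
\end{equation}
provided $\kappa$ is so small that $\delta+8K^2\kappa\le\gamma/2$. Here $\|\cdot\|_4$ is the $L^4$ norm.

We use (\ref{comp}) twice. First take $m=0$, any $\lambda\ge0$ with $A-\lambda<u_0$, and
\[
k_t=h_0(0)+\Phi_t\cdots\Phi_1W-\lambda t,\qquad g_t^1=g_t-\delta t .
\]
By (\ref{L4}) the sum in (\ref{comp}) is in $L^4$, so $\liminf\E h_t(0)/t\ge A-\lambda$. If $A\ge u_0$, letting $\lambda\downarrow A-u_0$ contradicts (\ref{H}). Together with (\ref{sub}) this shows that \emph{(\ref{H}) is equivalent to $A<u_0$}. We assume this from now on. Then $A<v$, and the choice $\lambda=0$ gives
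\begin{equation}\label{forget}
0\le h_0(0)+X_{0,t}-h_t(0)\le R,\qquad\|R\|_4<\infty ,
\end{equation}
with a random variable $R$ that does not depend on $t$.

Second, take $h_0=W$. For $0\le b\le t$ restart the bulk dynamics at time $b$ from a wedge:
\[
g^b_t=X_{0,b}-2r+\Psi_t\cdots\Psi_{b+1}W-\delta(t-b).
\]
We claim that $h_t\ge S(g_t^0,\dots,g_t^t)$. This is clear for $t=0$. On $B_r$ it holds because $g^t_t\le h_t$ there. Outside $B_r$ it follows from the previous time step and (\ref{soft2}), since adding an argument only lowers $S$. We may thus apply (\ref{comp}) at any time $m$, with $k_t=X_{0,m}+\Phi_t\cdots\Phi_{m+1}W$ and the interfaces $g^b_t$, $b\le m$. By (\ref{sub}), for $u\ge m$,
\[
k_u(0)-g^b_u(0)\le\big[X_{b,m}+X_{m,u}-G_{b,u}\big]+\delta(u-b)+2r .
\]
The bracket depends on $n=u-b$ pairs and has mean at most $C-(v-A)n/2$. At most $n+1$ choices of $b\le m\le u$ have $u-b=n$. Summing (\ref{L4}) gives the required converse of (\ref{sub}):
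\begin{equation}\label{add}
0\le X_{0,m}+X_{m,n}-X_{0,n}\le R_m\quad(n\ge m),\qquad\sup_m\|R_m\|_4\le C .
\end{equation}

The variables $X_{0,m}$ and $X_{m,n}$ are independent, and the fluctuations now follow by a block argument of the kind familiar for subadditive processes \cite{Is}. By (\ref{add}) the sequence $\E X_{0,n}-C$ is superadditive, so $An\le\E X_{0,n}\le An+C$. Iterating (\ref{add}) we have, for $0\le i\le n$,
\begin{equation}\label{blocks}
0\le\sum_{l<j}X_{ln,(l+1)n}+X_{jn,jn+i}-X_{0,jn+i}\le\sum_{l\le j}R_{ln}.
\end{equation}
The standard deviation $\Sigma_n$ of $X_{0,n}$ thus obeys $|\Sigma_{jn}-\sqrt j\,\Sigma_n|\le Cj$. The case $j=2$ shows that $\Sigma_{2^in}/\sqrt{2^in}$ converges, as $i\to\infty$, to a limit $\sigma(n)$ within $C/\sqrt n$ of $\Sigma_n/\sqrt n$. The same inequality with $n=2^i$ shows that $\sigma(j)=\sigma(1)=:\sigma$. Hence $\Sigma_n=\sigma\sqrt n+O(1)$.

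For times up to $T$, choose $n=\lfloor T^{2/3}\rfloor$ in (\ref{blocks}). The remainders and the corrections to the block means add up to $O(T^{1/3})$ in $L^1$. By (\ref{conc}), all incomplete blocks satisfy $|X_{jn,jn+i}-Ai|\le T^{2/5}$ with probability tending to one. The complete blocks are independent and identically distributed, with variance $(\sigma^2+o(1))n$ and fourth central moment $O(n^2)$. Donsker's theorem for triangular arrays therefore applies.

It remains to decide when $\sigma>0$. If $X_{0,n}\ge An$ almost surely for all $n$, the Gaussian limit must vanish. Otherwise, by (\ref{sub}) and independence, for every $M$ there is an $l$ with $\pi:=\Pr(X_{0,l}\le Al-M)>0$. We use a martingale decomposition, as in \cite{AW,GT}. Let $\E_m$ denote conditioning on the first $m$ pairs. For $m+l\le n$, Eqs.~(\ref{sub}) and (\ref{add}) give
\[
\E_{m+l}X_{0,n}-\E_mX_{0,n}\le X_{m,m+l}-Al+C+\E_mR_m .
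\]
The event $\E_mR_m\le2C$ has probability at least $1/2$ and is independent of $X_{m,m+l}$. With $M=3C+1$, each such martingale increment is at most $-1$ with probability at least $\pi/2$. Hence $\Sigma_n^2\ge\lfloor n/l\rfloor\pi/2$. Returning to a general $h_0$ by (\ref{forget}), we arrive at our main result.

\medskip\noindent
{\bf Result I.} \emph{In any dimension, suppose that the defect lowers the velocity. Then
\begin{equation}\label{main}
\E h_t(0)=At+O(1),\qquad\sqrt{{\rm Var}\,h_t(0)}=\sigma\sqrt t+O(1),
\end{equation}
and as $T\to\infty$ the process $T^{-1/2}\big(h_{\lfloor\tau T\rfloor}(0)-A\tau T\big)$, $0\le\tau\le1$, converges in law to $\sigma\mathcal B(\tau)$, where $\mathcal B$ is a standard Brownian motion. The constants $A$ and $\sigma$ are the same for all $h_0$ satisfying (\ref{H}). One has $\sigma>0$ if and only if $\Pr(X_{0,n}<An)>0$ for some $n$.}
\medskip

For the model (\ref{rsos}), with any bulk noise and in any dimension, $X_{0,1}=\omega_1(0)$. So (\ref{H}) holds as soon as the mean of $\omega_t(0)$ at the defect is smaller than $u_0$. Also $\sigma>0$ whenever $A>0$ and the defect stalls with positive probability.

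We next show that for a deterministic bulk in $d\le2$ no minimal defect strength is needed. Let $\Psi$ be nonrandom, and let it map the flat interface $0$ to a constant $v_0$. Let $P$ be the transition operator of a random walk whose steps have mean zero and finite support $Q\supset B_1$. Write $O_yf$ for the oscillation (maximum minus minimum) of $f$ on $y+Q$. We assume that for some $\mu>0$ and all $f$ and $y$,
\begin{equation}\label{N}
\E\,\Phi_1f(y)\le v_0+Pf(y)-\mu(O_yf)^2 .
\end{equation}
This says that the growth is strictly nonlinear, and that on average the defect does not undo the nonlinearity. We assume further that the defect has some effect, that is, $\Phi_10\not\equiv v_0$ with positive probability.

Condition (\ref{N}) holds for (\ref{rsos}) with $\omega\equiv1$ in the bulk, because the minimum of $f$ over $B(y,1)$ is at most $Pf(y)-O_yf/(2d+1)$ and $O_yf\le2$. It also holds for (\ref{ch}) with a defect noise of mean zero and small amplitude $M$. Indeed, the bulk rule satisfies (\ref{N}) by strict convexity of the exponential. For $|z|=1$, the quantity $e^{-\beta(\Psi f(z)-\Psi f(0))}$ is an average of $e^{-\beta(f(x+z)-f(x))}$ in which $x=0$ has weight bounded below. So if $O_0f\le1/2$, the slopes of $\Psi f$ at the origin stay away from $\pm1$ and the restriction is inactive. In the opposite case the defect adds at most $M\le4M(O_0f)^2$.

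Start from $h_0=W$ and put
\[
m_t=\E h_t-v_0t,\qquad q_t(y)=\tfrac\mu2\,\E(O_yh_t)^2 .
\]
By (\ref{N}) and Jensen's inequality, $m_{t+1}\le Pm_t-\frac\mu2(O_ym_t)^2-q_t$. Hoeffding's lemma states that $\log Pe^{-\theta m}\le-\theta Pm+\theta^2(O_ym)^2/8$. With $\theta=4\mu$, the function $Z_t=e^{-\theta m_t}$ therefore satisfies
\begin{equation}\label{pin}
Z_{t+1}\ge e^{\theta q_t}PZ_t,\qquad Z_0(0)=1 .
\end{equation}

The potential $q_t$ cannot die out near the defect. Let $\rho=2r+1$ and let $a(f)$ be the oscillation of $f$ on $B_\rho$. By (\ref{max}), $|\Phi f-f(0)-\Phi0|\le a(f)$ on $B_{r+1}$. So the oscillation of $\Phi_{t+1}0$ on $B_{r+1}$ is at most $a(h_{t+1})+2a(h_t)$. This oscillation has a fixed positive mean, since $\Phi_{t+1}0=v_0$ outside $B_r$. Moreover $a(f)\le\sum_{y\in B_\rho}O_yf$. Hence there is an $\eta>0$ such that, for each $t$, one of the numbers $q_t(y)$, $q_{t+1}(y)$ with $y\in B_\rho$ is at least $\eta$.

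In any $l=2\rho+2$ consecutive steps, some loop of the walk from $0$ to $0$ passes through such a point. Expanding (\ref{pin}) over paths gives
\[
Z_{t+l}\ge P^lZ_t+\epsilon Z_t(0){\bf 1}_{\{0\}}
\]
with a fixed $\epsilon>0$. The rest is the usual argument for homogeneous pinning \cite{Gbook}. The series $U(x)=\sum_nZ_{nl}(0)x^n$ and $\Gamma(x)=\sum_nP^{nl}(0,0)x^n$ obey $U\ge\Gamma+\epsilon x\Gamma U$. For $d\le2$ the walk is recurrent, so $\Gamma(x)\to\infty$ as $x\uparrow1$. Thus $U(x)=\infty$ for some $x<1$. Since $\log Z_t(0)=\theta(v_0t-\E X_{0,t})$, this means $A<v_0$.

\medskip\noindent
{\bf Result II.} \emph{Let $d\le2$ and let the bulk be deterministic. Under (\ref{N}), every defect that has some effect, however weak, lowers the velocity of a flat interface. Result I then applies.}
\medskip

We now turn to the shape of the cusp and to tilted interfaces. Let $d=1$ and let $\Psi$ be nonrandom and translation invariant. A plane of slope $s\in[-1,1]$ then moves rigidly as $\ell_t(y)=V(s)t+sy$, where $V$ is continuous and concave. Let $s_0$ maximize $V$, and assume
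\begin{equation}\label{range}
\max\{V(-1),V(1)\}<A<V(s_0).
\end{equation}
The equation $V(s)=A$ has two roots $s_-<s_0<s_+$. Eq.~(\ref{H}) holds for the plane of slope $s_0$, so Result I applies to
\[
\xi(t)=X_{0,\lfloor t\rfloor}-A\lfloor t\rfloor ,
\]
which we set to zero for $t<0$. We take $h_0(y)=sy$. By (\ref{max}), bounded changes of $h_0$, such as rounding, are immaterial. Errors $o(\sqrt T)$ in the results below are meant in probability and uniformly in $t\le T$.

We need two elementary facts from the theory of monotone schemes \cite{CL}. If $F$ is a function of a real variable with $|F'|\le1$ and $F'$ Lipschitz, comparison with its tangent through (\ref{max}) gives
\begin{equation}\label{cons}
|\Psi F(y)-F(y)-V(F'(y))|\le\tfrac12r^2\sup_{|z-y|\le r}|F''(z)| .
\end{equation}
Next, suppose that two sequences of interfaces satisfy $U_{t+1}\le\Psi U_t+\epsilon$ and $\bar U_{t+1}\ge\Psi\bar U_t-\epsilon$ for $y>r$. Suppose also that $U\le\bar U+a$ at $t=0$ for $y\ge0$, and at $y=0$ for $t\le T$. Induction with (\ref{max}) then gives
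\begin{equation}\label{half}
U_t\le\bar U_t+a+2r+2\epsilon t\qquad(y\ge0,\ t\le T).
\end{equation}
The same holds on the left half-line.

Consider first $s_-<s<s_+$, so that $V(s)>A$. Assume that $V$ is differentiable at $s_+$, and put
\[
c=-V'(s_+),\qquad w=\frac{V(s)-A}{s_+-s}.
\]
Then $0<w\le c$, with equality exactly when $V$ is affine on $[s,s_+]$.

Fix $\epsilon>0$. Let $b$ be the convolution of $\tau\mapsto\xi(T\min\{\tau,1\})/\sqrt T$ with a smooth probability density supported in a short interval to the right of $0$. Then $b$ vanishes for $\tau\le0$. By Result I and (\ref{forget}), the interval and a constant $\Lambda$ can be chosen so that the following holds with probability at least $1-\epsilon$ for large $T$: we have $|b'|,|b''|\le\Lambda$, and for all $t\le T$ both $\xi(t)$ and $h_t(0)-At$ are within $\epsilon\sqrt T$ of $\sqrt T\,b(t/T)$. On this event define
\[
F_t(y)=At+s_+y+\sqrt T\,b\Big(\frac{t-y/c}{T}\Big).
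\]
Both $F_{t+1}-F_t$ and $V(F_t')$ equal $A+b'/\sqrt T+o(T^{-1/2})$, and $F_t''=O(T^{-3/2})$. By (\ref{cons}), $\Psi F_t=F_{t+1}+o(T^{-1/2})$ uniformly. For $y\ge0$ we have $h_0\le F_0$ and $h_0=\ell_0$. At the origin, $h_t(0)\le\ell_t(0)+o(\sqrt T)$ because $V(s)>A$. Two applications of (\ref{half}) give
\[
h_t\le\min\{F_t,\ell_t\}+\epsilon\sqrt T+o(\sqrt T)\qquad(y\ge0).
\]

For the lower bound put $H_t=S(F_t,\ell_t)$, and let $\alpha$ be the weight of $F_t$. Then
\[
H'=\alpha F'+(1-\alpha)s,\qquad H''=\alpha F''-\kappa\alpha(1-\alpha)(F'-s)^2 ,
\]
and $\alpha(1-\alpha)$ changes by at most a factor $e$ over a distance $r$. From (\ref{cons}) and the concavity of $S$,
\begin{align*}
\Psi H_t-H_{t+1}\ge{}&\big[V(\alpha F'+(1-\alpha)s)-\alpha V(F')-(1-\alpha)V(s)\big]\\
&-C\kappa\alpha(1-\alpha)-o(T^{-1/2}),
\end{align*}
with $C$ independent of $\kappa$. The bracket is a nonnegative concave function of $\alpha$. If $w<c$, its value at $\alpha=1/2$ is bounded away from zero for large $T$. It is then at least a constant times $\alpha(1-\alpha)$, and it absorbs the next term for a small fixed $\kappa$. If $w=c$, we take $\kappa=T^{-3/4}$ instead.

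In both cases $\Psi H_t\ge H_{t+1}-o(T^{-1/2})$. Since $H_0\le h_0$ and $H_t\le F_t$, Eq.~(\ref{half}) gives $h_t\ge H_t-\epsilon\sqrt T-o(\sqrt T)$. Finally,
\[
\min\{F_t,\ell_t\}-H_t\le\kappa^{-1}e^{-\kappa|F_t-\ell_t|},\qquad F_t-\ell_t=(s_+-s)(y-wt)+O(\sqrt T).
\]
Letting $\epsilon\to0$ we obtain the whole profile.

\medskip\noindent
{\bf Result III.} \emph{Assume (\ref{range}), let $s_-<s<s_+$, and let $V$ be differentiable at $s_+$. If $w<c$, then uniformly in $y\ge0$
\begin{equation}\label{field}
h_t(y)=\min\big\{V(s)t+sy,\;At+s_+y+\xi(t-y/c)\big\}+o(\sqrt T).
\end{equation}
If $w=c$, this holds uniformly outside $|y-wt|\le\epsilon T$, for each $\epsilon>0$. The same statement holds for $y\le0$, with the same $\xi$ and with $s_-$ in place of $s_+$, where $w$ and $c$ are then negative.}
\medskip

The cusp therefore has constant slopes $s_\pm$. Inside it the fluctuations are Gaussian, with variance $\sigma^2(t-y/c)+o(t)$; convergence of the moments follows from (\ref{conc}). For $w<c$, the boundary of the cusp is the point where the two branches of (\ref{field}) meet:
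\begin{equation}\label{front}
y^*(t)=wt-\frac{\xi((1-w/c)t)}{s_+-s}+o(\sqrt T).
\end{equation}
It converges to a Brownian motion with variance $\sigma^2(1-w/c)t/(s_+-s)^2$. For a strictly concave $V$ and $\sigma>0$, the boundary thus fluctuates like $t^{1/2}$ even at zero tilt.

There remain the critical and larger tilts, $s_+\le s<1$; negative tilts follow by reflection. Put $\gamma=(V(s_0)-V(s))/2>0$. By concavity, $V(s+x)\le V(s)-\gamma x$ for $0\le x\le1-s$, and $V(s-x)\ge V(s)+\gamma x$ for $0\le x\le s-s_0$. Let $\psi$ be the function with $\psi(-\infty)=0$ and
\[
\psi'(y)=(1-s)\min\{1,e^{\kappa(y+r+1)}\}.
\]
For small $\kappa$, Eq.~(\ref{cons}) gives $\Psi(\ell_t+\psi)\le\ell_{t+1}+\psi$ at the sites $y\le-r-1$. To the right of these sites $\ell_t+\psi$ has the maximal slope $1$. Induction therefore gives $h_t\le\ell_t+\psi$ everywhere, whatever the defect does. By (\ref{sub}) and (\ref{add}), for all $u\le t$,
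\begin{equation}\label{up}
h_t(0)\le V(s)u+C+X_{0,t}-X_{0,u}+R_u .
\end{equation}
The bound on the fourth moments shows that $\max_{u\le T}R_u=o(\sqrt T)$.

For a matching lower bound, let $f_t$ evolve with the defect from $f_0(y)=\max\{s_0y,sy\}$. Its bulk velocity is at least $V(s_0)$, so $X_{0,t}-R\le f_t(0)\le X_{0,t}$ by (\ref{forget}). For a small $\epsilon>0$ put
\[
N_t=\max_{u\le t}\big(f_u(0)-V(s)u\big),\qquad k_t=f_t-N_t-2\epsilon\sqrt T .
\]
Since $N_t$ is nondecreasing, $k_{t+1}\le\Phi_{t+1}k_t$. Choose $\Lambda\ge1$ so that, with probability at least $1-\epsilon$, we have $|f_t(0)-At|\le\Lambda\sqrt T$ for all $t\le T$. On this event $N_t\le(A-V(s))t+\Lambda\sqrt T$. Apply (\ref{half}) to $k_t$ and $\ell_t$ on the right, and to $At+s_0y$ and $f_t$ on the left. For large $T$ this gives
\begin{align}
k_t-\ell_t&\le-2\epsilon\sqrt T+2r&&(y\ge0),\label{right}\\
k_t-\ell_t&\ge(s-s_0)|y|-3\Lambda\sqrt T&&(y\le0).\label{left}
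\end{align}

Now bend the plane slightly downwards, setting
\[
\tilde\ell_t=\ell_t-\chi,\qquad\chi(y)=\frac{\epsilon\sqrt T}{1+e^{-y/\sqrt T}} .
\]
Since $0<\chi'\le\epsilon$ and $|\chi''|\le\chi'/\sqrt T$, Eq.~(\ref{cons}) gives $\Psi\tilde\ell_t\ge\tilde\ell_{t+1}+\gamma\chi'/2$ for large $T$. Put $H_t=S(k_t,\tilde\ell_t)$, and let $\alpha$ be the weight of $\tilde\ell_t$. Outside $B_r$, Eq.~(\ref{soft}) yields
\[
\Phi_{t+1}H_t-H_{t+1}\ge\tfrac12\alpha\gamma\chi'-\delta\min\{\alpha,1-\alpha\}.
\]
By (\ref{right}), $\alpha$ is exponentially small in $\sqrt T$ for $y\ge-2r$. By (\ref{left}), the same is true of $1-\alpha$ for $y\le-\Lambda'\sqrt T$, with a suitable constant $\Lambda'$. In between, $\chi'$ is bounded below independently of $T$, so the right-hand side is nonnegative for a small fixed $\kappa$. On $B_{2r}$, the interfaces $H_t$ and $k_t$ differ by an exponentially small amount. Hence $\Phi_{t+1}H_t\ge H_{t+1}-o(1/T)$ at every site. As $H_0\le h_0$, we conclude that $h_t(0)\ge k_t(0)-o(1)$. Together with (\ref{up}) and $\epsilon\to0$ this proves
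\begin{equation}\label{lindley}
h_t(0)=\min_{u\le t}\big\{V(s)u+X_{0,t}-X_{0,u}\big\}+o(\sqrt T).
\end{equation}
At $s=s_+$ the minimum equals $At+\xi(t)-\max_{u\le t}\xi(u)$, and L\'evy's theorem on the running maximum of Brownian motion identifies its limit. For $s>s_+$ we have $V(s)<A$, so by Result I the minimum is $V(s)t+o(\sqrt T)$. Eq.~(\ref{half}) extends this to all sites.

\medskip\noindent
{\bf Result IV.} \emph{Assume (\ref{range}). At the critical tilts $s=s_\pm$, the process $T^{-1/2}\big(h_{\lfloor\tau T\rfloor}(0)-A\tau T\big)$ converges in law to $-\sigma|\mathcal B(\tau)|$. For $s_+<s<1$ or $-1<s<s_-$ there is no cusp: $h_t(y)=V(s)t+sy+o(\sqrt T)$ uniformly in $y$.}
\medskip

In the model of \cite{S96}, $X_{0,t}$ is binomial and $V(s)=1-|s|$. For $0<p<1$ this gives $A=p$, $\sigma^2=p(1-p)$, $s_\pm=\pm(1-p)$ and $c=1$. At $s=0$, Eq.~(\ref{field}) reproduces the cusp and the variance found there. The boundary is sharp in that case because $V$ is piecewise linear, so that $w=c$. For $0<s<1-p$, Eq.~(\ref{front}) shows that the left boundary has asymptotic variance
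\[
\frac{2s\,p(1-p)}{(1-p+s)^3}\;t ,
\]
as the predicted $t^{1/2}$ law requires. In this particular model the defect is a single-server queue, and (\ref{lindley}) is Lindley's classical recursion \cite{Li}. What is new is that it survives asymptotically when the bulk interacts with the defect and no closed recursion exists.

In polymer language, (\ref{H}) describes the bound phase and $s_\pm$ are the thresholds of the transverse Meissner effect. Results III and IV show how the fluctuations of the free energy change across this transition. They are Gaussian below the threshold, half-normal at it, and of smaller order above it. Ref.~\cite{S96} also asks about defects that grow faster than the bulk. The barrier $\ell_t+\psi$ shows that these cannot produce a macroscopic protrusion under a deterministic, translation invariant concave rule in one dimension. Indeed, for any $s\ge s_0$ and any defect, the choice $\kappa=T^{-1/2}$ in (\ref{cons}) gives $h_t\le\ell_t+C\sqrt T$ at the origin for $t\le T$. Tilts $s\le s_0$ follow by reflection, and (\ref{half}) extends the bound to all sites. For convex rules the map $h\to-h$ exchanges the roles of fast and slow defects.

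The method has limits. It uses discrete time, bounded slopes and bounded increments, so the theorems of \cite{GT,BSaS,Gi}, which allow unbounded weights, are not special cases of Result I. With bulk noise we treat only the height at the defect, and we do not decide whether an arbitrarily weak defect lowers the velocity. That is the slow bond problem, which was solved for the totally asymmetric exclusion process in \cite{BSS}. Finally, concavity is essential for (\ref{soft}). It would be interesting to find a substitute for rules that are neither concave nor convex.

\end{document}
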